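\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Code-Anticode Bound for Non-Binary\\
Constant-Weight Codes without Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-binary diameter perfect constant-weight codes are defined by equality in the
code-anticode bound. Etzion derived this bound from a stronger statement, the
local inequality, whose known proofs count or average over a family of
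isometries. In this paper the local inequality is proved in one paragraph, for
all parameters and all sets of distances, with no such count. The proof takes
the shortest vector of a convex set. This vector is unique, so by symmetry it is
constant, and one of the constraints which define the set becomes the required
inequality. The proof is much shorter than the original one. It is not shorter
than the best counting proof, and its advantage over that proof is that the
auxiliary family and both double counts are gone.
\end{abstract}

\section{Introduction}

The sphere-packing bound limits the size of a code by the size of a ball. In
many spaces the ball can be replaced by any set whose diameter is smaller than
the minimum distance of the code. The outcome is the \term{code-anticode bound},
which Delsarte~\cite{Del73} established for association schemes. Ahlswede,
Aydinian, and Khachatrian~\cite{AAK01} named the codes which attain it
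\term{diameter perfect codes}. They deduced the bound from a \term{local
inequality}: a code cannot be denser in the whole space than the best code
inside a given subset is in that subset. They proved it for the Johnson scheme
and pointed out that a transitive group of automorphisms is sufficient.

For non-binary words of length $n$ and constant weight $w$, the bound was used by
Krotov~\cite{Kro08} in the ternary case with $w=n-1$. Etzion~\cite{Etz22} proved
the local inequality for all parameters, and based on it his study of six
families of diameter perfect codes. His proof counts a set of pairs and then a
set of triples, formed from codewords, permutations, and rows of an orthogonal
array. Shi, Xia, and Krotov~\cite[Lemma~1]{SXK23} gave a much shorter proof of
the code-anticode bound, by two double counts over the isometric images of the
anticode. It applies to every finite metric space with a transitive group of
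isometries, it extends at once to the local inequality, and it is the simplest
earlier proof that we know. The same kind of counting underlies the
Bassalygo--Elias bound~\cite{Bas65} and the no-homomorphism lemma of Albertson
and Collins~\cite{AlCo85}. For applications of the latter to codes
see~\cite{EGSS08}.

Here the counting is replaced by a uniqueness argument, built from two classical
ideas. The first is to relax a subset to a real vector whose sum on every code
is bounded. This is the idea of a fractional clique, and the closest earlier
argument is the treatment of vertex-transitive graphs by Godsil and
Royle~\cite[Section~7.2]{GoRo01}, where such a vector is averaged over the
automorphism group. The second is that the shortest vector of a closed convex
set is fixed by the linear isometries which preserve the set. It is familiar
from ergodic theory, e.g., from Alaoglu and Birkhoff~\cite{AlBi40}. Our
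contribution is only to combine the two. We have not seen the local inequality
proved in this way. No result from these references is assumed in the proof.

Section~\ref{sec:prelim} contains the definitions and the one fact from Euclidean
geometry which is needed. The local inequality and the code-anticode bound are
proved in Section~\ref{sec:proof}. Their consequences for diameter perfect codes
are recalled in Section~\ref{sec:families}, and the proof is compared with the
counting proof in Section~\ref{sec:compare}. Section~\ref{sec:conclude} closes
with a summary and two questions.

\section{Codes, Anticodes, and Preliminaries}
\label{sec:prelim}

Fix integers $q \geq 2$, $n \geq 1$, and $0 \leq w \leq n$.

\begin{definition}
The space $\cV \triangleq \mathrm{J}_q(n,w)$ consists of the words in $\Z_q^n$
with exactly $w$ nonzero entries, and its metric is the Hamming distance.
Its size is $\binom{n}{w}(q-1)^w$.
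\end{definition}

\begin{definition}
For a set of integers $\cD$, a \term{$\cD$-code} is a subset of $\cV$, possibly
empty, in which the distance between any two distinct words belongs to $\cD$.
An \term{anticode} with \term{diameter} $D$ is a nonempty subset of $\cV$ in
which no distance exceeds $D$.
\end{definition}

A function $f : \cV \to \R$ is regarded as a vector of the Euclidean space
$\R^{\cV}$, with length $\|f\|$. The \term{characteristic vector} of a subset
equals 1 on the subset and 0 elsewhere. The next lemma is standard.

\begin{lemma}
\label{lem:shortest}
A nonempty closed convex subset of $\R^{\cV}$ has a unique shortest vector.
\end{lemma}
\begin{proof}
The minimum length is attained, since the intersection of the set with a closed
ball is compact. If $f \neq g$ have the same length, then their midpoint is
shorter, as $\|\frac{f+g}{2}\|^2 = \|f\|^2 - \|\frac{f-g}{2}\|^2$.
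\end{proof}

\section{The Bound for Constant-Weight Codes}

\subsection{The local inequality}
\label{sec:proof}

For $q>2$ the following theorem is the local inequality of~\cite{Etz22} (Lemma~8
in the arXiv version). For $q=2$ it is the one of~\cite{AAK01}.

\begin{theorem}
\label{thm:local}
If $\cC$ is a $\cD$-code in $\cV = \mathrm{J}_q(n,w)$, $\cA$ is any nonempty
subset of $\cV$, and $\cC'$ is a largest $\cD$-code contained in $\cA$, then
$$
\frac{\abs{\cC}}{\binom{n}{w}(q-1)^w} \leq \frac{\abs{\cC'}}{\abs{\cA}} ~.
$$
\end{theorem}
\begin{proof}
Call a vector of $\R^{\cV}$ \term{admissible} if its sum on $\cV$ is $\abs{\cA}$
and its sum on every $\cD$-code is at most $\abs{\cC'}$. The characteristic
vector of $\cA$ is admissible, since a $\cD$-code meets $\cA$ in a $\cD$-code.
The constraints are linear, so the admissible vectors form a nonempty closed
convex set. Let $f$ be its unique shortest vector. Let $\sigma : \cV \to \cV$
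permute the coordinates of the words, or the nonzero symbols in one coordinate.
This bijection preserves distances, so it maps $\cD$-codes to $\cD$-codes. Hence
$f \circ \sigma$ is admissible and has the same length as $f$, which forces
$f \circ \sigma = f$. A sequence of such maps takes any word of $\cV$ to
$1 \cdots 1\, 0 \cdots 0$, so $f$ is constant, with value $\abs{\cA}/\abs{\cV}$.
The constraint for the code $\cC$ now reads
$\abs{\cC} \cdot \abs{\cA}/\abs{\cV} \leq \abs{\cC'}$.
\end{proof}

\begin{corollary}[the code-anticode bound]
\label{cor:bound}
If $\cC \subseteq \cV$ has minimum distance at least $D+1$ and
$\cA \subseteq \cV$ is an anticode with diameter $D$, then
\begin{equation}
\label{eq:bound}
\abs{\cC} \cdot \abs{\cA} \leq \binom{n}{w}(q-1)^w ~.
\end{equation}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:local} with $\cD \triangleq \{ i : i > D \}$. No two
words of $\cA$ have their distance in $\cD$, and hence $\abs{\cC'}=1$.
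\end{proof}

\subsection{Diameter perfect codes and maximum size anticodes}
\label{sec:families}

When a pair $(\cC,\cA)$ gives equality in~(\ref{eq:bound}), the code $\cC$ is
\term{$D$-diameter perfect}. By Corollary~\ref{cor:bound}, both $\cC$ and $\cA$
are then of maximum size. Two of the six families in~\cite{Etz22} consist of
previously known codes with $w=n$ or $w=n-1$. The other four are covered by the
next corollary, whose anticodes and proof are Etzion's. Its first part applies to
generalized Steiner systems, and its second part to the families with $d=w$,
$d=w+1$, and $d<w$. The constructions of these codes do not depend on the bound
and are not repeated here.

\begin{corollary}
Let $\cC$ be a code in $\mathrm{J}_q(n,w)$.
\begin{enumerate}
\item If $\cC$ has minimum distance $2(w-t)+1$ and size
$(q-1)^t \binom{n}{t} / \binom{w}{t}$, where $1 \leq t \leq w$, then it is
$2(w-t)$-diameter perfect. The words of $\cV$ which start with $t$ ones form an
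associated maximum size anticode.

\item If $\cC$ has minimum distance $d$ and size $\binom{n}{w}(q-1)^{w-d+1}$,
where $1 \leq d \leq w+1$, then it is $(d-1)$-diameter perfect. The words of
$\cV$ which end with $w-d+1$ ones followed by $n-w$ zeroes form an associated
maximum size anticode.
\end{enumerate}
\end{corollary}
\begin{proof}
The first set has $\binom{n-t}{w-t}(q-1)^{w-t}$ words. Each has $w-t$ nonzero
entries outside the common prefix, so their distances are at most $2(w-t)$.
Equality in~(\ref{eq:bound}) follows from
$\binom{n}{t}\binom{n-t}{w-t}=\binom{n}{w}\binom{w}{t}$. The second set has
$(q-1)^{d-1}$ words, which can differ only in the first $d-1$ coordinates, and
again~(\ref{eq:bound}) holds with equality.
\end{proof}

\subsection{Comparison between the proofs}
\label{sec:compare}

The orthogonal array, the translates of $\cA$, and the enumeration of pairs and
triples in~\cite{Etz22} have no counterpart in the proof of
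Theorem~\ref{thm:local}. A more demanding comparison is with the proof
in~\cite{SXK23}. Adapted to Theorem~\ref{thm:local}, it has the following steps.
\begin{enumerate}
\item Form the family $\cF$ of the images of $\cA$ under the group of isometries
of $\cV$.

\item Deduce from transitivity that all the words lie in the same number $s>0$
of members of $\cF$.

\item Count in two ways the incidences between $\cV$ and $\cF$, to obtain
$s\abs{\cV} = \abs{\cF}\cdot\abs{\cA}$.

\item Count in two ways the incidences between $\cC$ and $\cF$, to obtain
$s\abs{\cC} \leq \abs{\cF}\cdot\abs{\cC'}$.

\item Eliminate $s$ and $\abs{\cF}$.
\end{enumerate}

Both proofs use the fact that isometries can move any word to any other. In our
proof they are applied one at a time to a single vector. There is no orbit, no
sum over a group, no double count, and no auxiliary number to eliminate. This is
the sense in which the proof is simpler.

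The gain is modest, and we do not claim it by every measure. The two proofs have
about the same length. Moreover, ours relies on Lemma~\ref{lem:shortest}, and
hence on compactness, while the counting proof uses only finite arithmetic.

\section{Conclusions and Open Problems}
\label{sec:conclude}

The local inequality and the code-anticode bound for $\mathrm{J}_q(n,w)$ follow
from the uniqueness of a shortest vector, with no distinction between binary and
non-binary alphabets. If $\sigma$ is allowed to be any isometry, the same
paragraph proves the known extension to all finite metric spaces with a
transitive group of isometries. We end with two questions which the proof does
not answer.

\begin{enumerate}
\item In the Hamming scheme the code-anticode bound is witnessed by the injection
$(c,a) \mapsto c+a$. Is there a comparably explicit injection from
$\cC \times \cA$ into $\mathrm{J}_q(n,w)$?

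\item Delsarte's bound holds in a distance-regular graph even if the graph has no
symmetry. Which distance-regular graphs that are not vertex-transitive satisfy
the local inequality for all $\cD$ and all $\cA$?
\end{enumerate}

\end{document}
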